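# Definitional inversion, unique typing and Church–Rosser for Lean's type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Carneiro's unique typing and definitional inversion conjectures for the type theory of Lean. This includes inductive families, quotients, η for structures, and proof irrelevance with K-like and accessibility elimination. The proof covers every pure type system with η, extended by a large class of possibly non-linear and non-terminating computation rules. It uses one model, whose elements contain pieces of syntax, and needs neither a reduction relation nor an adequacy theorem. For functional systems, including Lean, we then prove a Church–Rosser theorem, eliminate transitivity from definitional equality, and obtain inversion for neutral terms.

## 1. Introduction

Carneiro's thesis [5] states that every term of Lean has a unique type up to definitional equality, and that sorts and Π-types are injective and distinct. The proof contains an error. The statements are now Conjectures 2.7 and 2.9 of [6], where they are needed to verify Lean's type checker.

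**Previous results.** Confluence proves such properties for pure type systems with β alone [3, 15], and for an untyped proof-irrelevant conversion [19]. It does not directly handle η, and contraction of surjective pairing is not confluent [13]. Normalisation proofs do handle η [2], but Lean does not normalise [1].

The strongest previous result without normalisation is due to Carneiro, Coquand, Frabetti Mathieu, Lennon-Bertrand, Melliès and Weirich [7], building on [9]; see [10] for a later application. Using a domain model and an adequacy theorem, they prove inversion for type-in-type with η. They also treat Σ, unit, fixed points, natural numbers, a proof-relevant identity type and strict propositions. They leave open general inductive types, proof irrelevance with K, and inversion for neutral terms. In September 2026, Blanqui and Vaishnav [4] reported the case of full Lean as unfinished.

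**New results.**

1. Type formers and constructors are injective and distinct in every theory of the class defined in §2. Types are unique when the sort structure is functional (Theorem 1).
2. Lean's type theory is equivalent to a theory of this class, so both conjectures hold (Theorem 2).
3. In every functional theory of the class, definitional equality is generated by a confluent reduction and has a presentation without transitivity (Theorem 3). This gives completeness of weak-head reduction and inversion for neutral terms (Corollary 4).

**The idea.** The K rule fires when two arbitrary terms are definitionally equal. A continuous function on ordinary denotations cannot test this. We therefore pass each semantic function both an argument's denotation and the argument itself. Syntax is discrete, so every test on it is continuous. The denotation of $\Pi x{:}A.B$ can then record the equivalence classes of $A$ and $B$, and injectivity follows from soundness alone.

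Types denote idempotents, following Scott [14]. Using them to validate η and proof irrelevance follows [7]. Pairing syntax with semantic data comes from proof-relevant gluing [8].

The proofs use classical logic but no large cardinals, and they have not been mechanised. We do not settle the separate strengthening conjecture [6, Conjecture 2.10].

## 2. The theories

### Sorts and rules

Fix a set $S$ of sorts, axioms $\mathrm{Ax}\subseteq S^2$, product rules $\mathrm{Rl}\subseteq S^3$, and a possibly empty set of *irrelevant* sorts. The other sorts are *relevant*. We require:

* **(S1)** If $(s,s')\in\mathrm{Ax}$, then $s'$ is relevant.
* **(S2)** If $(s_1,s_2,s_3)\in\mathrm{Rl}$ and $s_3$ is irrelevant, then $s_2$ is irrelevant.

The theory is *functional* if Ax and Rl are graphs of partial functions. The set Tm of terms is given by

$$M,N,A,B::=x\mid s\mid \Pi x{:}A.B\mid\lambda x{:}A.M\mid M\,N\mid g(\vec M).$$

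Each symbol $g$ has a declaration $g(\Delta_g):T_g$, where $\Delta_g$ is a context of arguments.

The judgement is $\Gamma\vdash M\equiv N:A$, and $M:A$ abbreviates $M\equiv M:A$. Contexts are always well formed: each entry has a sort over the preceding entries. We identify substitutions with tuples. We write $\sigma\equiv\tau:\Delta$ if $\sigma x\equiv\tau x:A\sigma$ for every $x:A$ in $\Delta$.

The rules are symmetry, transitivity and the following.

* **(var)** $x:A$ for $x:A$ in the context.
* **(sort)** $s:s'$ for $(s,s')\in\mathrm{Ax}$.
* **(conv)** From $M\equiv N:A$ and $A\equiv B:s$, infer $M\equiv N:B$.
* **(irr)** From $A:s$ with $s$ irrelevant, $M:A$ and $N:A$, infer $M\equiv N:A$.
* **(symbol)** From $\vec a\equiv\vec b:\Delta_g$, infer $g(\vec a)\equiv g(\vec b):T_g[\vec a]$.
* **(equation)** For an equation $\Theta\vdash l=r:T$ of the signature and $\theta:\Theta$, infer $l\theta\equiv r\theta:T\theta$.

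The remaining rules have the additional premises $A:s_1$ and $x{:}A\vdash B:s_2$, with $(s_1,s_2,s_3)\in\mathrm{Rl}$.

* **(Π)** From $A\equiv A':s_1$ and $x{:}A\vdash B\equiv B':s_2$, infer $\Pi x{:}A.B\equiv\Pi x{:}A'.B':s_3$.
* **(λ)** From $A\equiv A':s_1$ and $x{:}A\vdash M\equiv M':B$, infer $\lambda x{:}A.M\equiv\lambda x{:}A'.M':\Pi x{:}A.B$.
* **(app)** From $M\equiv M':\Pi x{:}A.B$ and $N\equiv N':A$, infer $M\,N\equiv M'N':B[N]$.
* **(β)** From $x{:}A\vdash M:B$ and $N:A$, infer $(\lambda x{:}A.M)\,N\equiv M[N]:B[N]$.
* **(η)** From $M:\Pi x{:}A.B$, infer $M\equiv\lambda x{:}A.M\,x:\Pi x{:}A.B$.

A *type* is a sort or a term that has a sort. A *proposition* is a type of an irrelevant sort, and its elements are *proofs*. In a given context, $\simeq$ is the equivalence relation generated by the equations $A\equiv B:s$, with $s$ varying.

### Signatures

There are four kinds of symbol.

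**Type formers** $I$. Here $T_I$ is a sort. If that sort is irrelevant, $I$ is *propositional*. Otherwise $I$ is designated either a *data type* or a *record*.

**Constructors** $c$. Here $T_c=I(\vec u)$ for a data type $I$.

**Record operations.** A record $R(\Delta)$, with parameters $\vec x$, has fields $\Phi=(y_1{:}B_1,\dots,y_n{:}B_n)$, where $n\ge0$. It comes with symbols

$$\mathsf{mk}(\Delta,\Phi):R(\vec x),\qquad \pi_i(\Delta,z{:}R(\vec x)):B_i[\pi_j(\vec x,z)/y_j]_{j<i}$$

and equations

$$\Delta,\Phi\vdash\pi_i(\vec x,\mathsf{mk}(\vec x,\vec y))=y_i:B_i,\qquad \Delta,z{:}R(\vec x)\vdash z=\mathsf{mk}(\vec x,\vec\pi(\vec x,z)):R(\vec x).$$

**Operators** $f$. Their equations have the form $\Theta\vdash f(\vec l\,)=r:T_f[\vec l\,]$. Each operator is of one of two kinds.

* A *direct* operator has at most one equation.
* A *case* operator has a *major position* $m$. In each of its equations, $l_m=c(\vec k)$ for a constructor $c$, and there is at most one equation for each $c$.

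A variable of $\Theta$ is *visible* if it is one of the $l_j$ or, for a case operator, one of the $k_j$. Fix one such position for each visible variable. We require that **every variable of $\Theta$ that is not visible is a proof**. There is no linearity, positivity or termination condition.

Finally, the declarations and equations are well ordered, and each is well formed using only earlier ones. This means the following.

* For a declaration, $\Delta_g$ is a context and $T_g$ is a type over it.
* An operator equation comes after its operator, and $\Theta$ is a context. The judgements $\vec l:\Delta_f$ and $r:T_f[\vec l\,]$ are derivable in $\Theta$, as are those saying that the types of the invisible variables are propositions.
* The items of a record come in the order displayed above.

For example, Σ and unit with η are records, and $\mathsf{fix}(A,F)=F\,(\mathsf{fix}(A,F))$ defines a direct operator. The empty signature with no irrelevant sorts gives an arbitrary pure type system with βη.

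We use the usual structural lemmas, whose inductive proofs need no injectivity (compare [3] and [6, §2.3]):

* Weakening and context conversion hold, and the type in a derivable judgement is a type.
* If $\Delta\vdash M\equiv N:A$ and $\sigma\equiv\tau:\Delta$, then $M\sigma\equiv N\tau:A\sigma$. Equality of well-typed substitutions is an equivalence relation.
* *Generation.* If $M:A$, then the typing premises for the outermost former of $M$ hold, and they assign $M$ a type $\simeq A$.

**Theorem 1.** *In every such theory and every context, the following hold for types and well-typed terms.*

*(a) If $\Pi x{:}A.B\simeq\Pi x{:}A'.B'$, then $A\simeq A'$ and $x{:}A\vdash B\simeq B'$.*

*(b) If $I(\vec a)\simeq I(\vec b)$, then $\vec a\equiv\vec b:\Delta_I$.*

*(c) Types with different heads are not related by $\simeq$. The heads are Π, each sort, and each type former.*

*(d) If $c(\vec a)\equiv c'(\vec b):A$ for constructors $c,c'$, then $c=c'$ and $\vec a\equiv\vec b:\Delta_c$.*

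*(e) Suppose the theory is functional. If $M:A$ and $M:B$, then $A\simeq B$. Moreover, $A\simeq B$ implies that $A=B$ or $A\equiv B:s$ for some $s$.*

The condition on operators ensures that a left-hand side determines its instance.

**Lemma 1.** *Consider an operator equation over $\Theta$, and let $\theta,\theta':\Theta$. Suppose $\vec l\theta\equiv\vec l\theta':\Delta_f$ and, for a case operator, $\vec k\theta\equiv\vec k\theta':\Delta_c$. Then $\theta\equiv\theta':\Theta$.*

*Proof.* Proceed along $\Theta$, and let $x:X$ be the next variable.

If $x$ is visible, let $Y$ be the type expected at its position. Then $\theta x\equiv\theta'x:Y\theta$ by hypothesis, and $X\simeq Y$ by generation.

Otherwise $X\theta$ is a proposition, and $X\theta\simeq X\theta'$ by the equalities for the earlier variables. Apply (irr). ∎

## 3. The model

Fix a context $\Omega$. Every syntactic test in this section refers to derivability in $\Omega$, using the whole signature.

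### Representatives and the domain

We choose representatives, each depending only on the class it represents.

* $[N]_X$ represents $\{N'\mid N\equiv N':X\}$. If this set is empty, put $[N]_X=N$.
* $[\vec a]_\Delta$ is defined in the same way for tuples.
* $[\Pi x{:}A.B]$ represents the class of a product under the *componentwise* relation: $A\simeq A'$ and $x{:}A\vdash B\simeq B'$.

By the standard solution of domain equations [16], there is a pointed directed-complete partial order

$$D\;\cong\;\mathrm{Tm}_\bot\times[\mathrm{Tm}\times D\to D]\times D^{\{1,2,\dots\}}.$$

Here Tm is discrete, $\mathrm{Tm}_\bot$ is flat, and the brackets denote continuous functions. Thus $d\in D$ has a *label*, a function part $d\cdot(N,e)$, and components $d_1,d_2,\dots$.

We write elements as triples, padding finite lists of components with $\bot$. Put $\mathsf{fun}(h)=(\bot,h,\bot)$ and $\mathsf{tup}(\vec e)=(\bot,\bot,\vec e)$. Note that $\mathsf{fun}(\bot)=\bot$.

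### Definition

We define three things simultaneously:

* maps $p(t,M):D\to D$, for $t\in D$ and $M\in\mathrm{Tm}$;
* a map $q:D\to D$;
* values $⟦M⟧\sigma\rho\in D$, where $\sigma$ assigns terms and $\rho$ assigns elements of $D$ to variables.

The fixed points of $p(t,M)$ will be the possible values of $M$ at the type denoted by $t$. The fixed points of $q$ will be the possible values of propositions. We use the abbreviations

$$P_X(t,N)=p(t,[N]_X),$$

$$\Lambda_{X,t}(h)(N,d)=\begin{cases}h\big([N]_X,\;P_X(t,N)\,d\big)&\text{if }N:X,\\ \bot&\text{otherwise.}\end{cases}$$

Neither changes if $X$ is replaced by $X'\simeq X$, or $N$ by $N'$ with $N\equiv N':X$.

**The map $p$.** Define $p(t,M)\,d$ by cases on the label of $t$.

* For a relevant sort, or $I(\vec a)$ with $I$ a data type, it is $d$.
* For an irrelevant sort, it is $q(d)$.
* For $\Pi x{:}A.B$, it is
$$\mathsf{fun}\Big(\Lambda_{A,t_1}\big((N,e)\mapsto P_{B[N]}(t\cdot(N,e),\,M\,N)\,(d\cdot(N,e))\big)\Big).$$
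* For $R(a_1,\dots,a_k)$ with $R$ a record, it is $\mathsf{tup}(e_1,\dots,e_n)$. Here $b_i=\pi_i(\vec a,M)$, and successively
$$e_i=P_{B_i[\vec a,b_{<i}]}\big(⟦B_i⟧(\vec a,b_{<i})(t_1,\dots,t_k,e_{<i}),\;b_i\big)\,d_i.$$
* In all other cases, including the label $\bot$, it is $\bot$.

**The map $q$.**

* If the label of $t$ is $I(\vec a)$ with $I$ propositional, then $q(t)=t$.
* If the label is a product, $q(t)$ is $t$ with its function part $h$ replaced by $q\circ h$.
* Otherwise $q(t)=\bot$.

**Terms.** In the two binder clauses, $\Lambda$ stands for $\Lambda_{A\sigma,⟦A⟧\sigma\rho}$.

$$\begin{aligned}
⟦x⟧\sigma\rho&=\rho x\\
⟦s⟧\sigma\rho&=(s,\bot,\bot)\\
⟦\Pi x{:}A.B⟧\sigma\rho&=\big([(\Pi x{:}A.B)\sigma],\ \Lambda((N,d)\mapsto⟦B⟧(\sigma,N)(\rho,d)),\ ⟦A⟧\sigma\rho\big)\\
⟦\lambda x{:}A.M⟧\sigma\rho&=\mathsf{fun}\big(\Lambda((N,d)\mapsto⟦M⟧(\sigma,N)(\rho,d))\big)\\
⟦M\,N⟧\sigma\rho&=(⟦M⟧\sigma\rho)\cdot(N\sigma,\,⟦N⟧\sigma\rho)\\
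⟦g(\vec M)⟧\sigma\rho&=G_g\big([\vec M\sigma]_{\Delta_g},\ ⟦\vec M⟧\sigma\rho\big)
\end{aligned}$$

**Symbols.** For a type former or constructor, $G_g(\vec a,\vec d)=(g(\vec a),\bot,\vec d)$. The map $G_{\mathsf{mk}}$ returns $\mathsf{tup}$ of the values of the fields. The map $G_{\pi_i}$ returns the $i$-th component of the value of its last argument.

For an operator, $G_f(\vec a,\vec d)$ is computed as follows. It is $\bot$ if a step fails.

1. Select an equation. For a direct operator, take its only equation. For a case operator, the value of the major argument must have a label $c(\vec b)$; take the equation for $c$.
2. Choose $\theta:\Theta$ with $\vec l\theta\equiv\vec a:\Delta_f$ and, for a case operator, $\vec k\theta\equiv\vec b:\Delta_c$. The choice depends only on these syntactic data.
3. Define $\xi$ on $\Theta$. A visible variable at position $l_j$ receives the $j$-th entry of $\vec d$. One at position $k_j$ receives the $j$-th component of the major value. Every other variable receives $\bot$.
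4. Return $P_{T_f[\vec a]}\big(⟦T_f⟧\vec a\,\vec d,\ f(\vec a)\big)\,(⟦r⟧\theta\xi)$.

Every case distinction is either on discrete data, or on a flat label with result $\bot$ at $\bot$. The clauses therefore define a continuous operator on triples $(p,q,⟦-⟧)$ of continuous maps. We take its least fixed point.

### Basic properties

**Lemma 2.** *The maps $p(t,M)$ and $q$ are idempotent and preserve $\bot$. The map $p(q(t),M)$ is constantly $\bot$.*

*Proof.* These equations hold for the everywhere-$\bot$ maps and pass to suprema of chains. It suffices to show that one unfolding of the definition preserves them.

Call $(N,d)$ *normal* for $(X,t)$ if $N:X$, $N=[N]_X$ and $P_X(t,N)d=d$. When the maps $p(t,N)$ are idempotent, we have:

> (∗) $\Lambda_{X,t}(h)$ agrees with $h$ on normal pairs, and depends only on the values of $h$ on normal pairs.

In the product clause, idempotence follows from (∗) and idempotence of the codomain maps. In the record clause, a second application recomputes the same $e_i$, by induction on $i$. Both clauses preserve $\bot$ because the inner maps do. The remaining clauses and the claims about $q$ are immediate.

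For the last claim, only a product label can select a clause of $p$ other than the final one. In that case every codomain map has the form $p(q(t'),M')$, so the result is $\mathsf{fun}(\bot)=\bot$. ∎

**Lemma 3.** *The value $⟦M⟧\sigma\rho$ depends only on the restrictions of $\sigma$ and $\rho$ to the free variables of $M$. Moreover,*
$$⟦M\tau⟧\sigma\rho=⟦M⟧(\tau\sigma)(⟦\tau⟧\sigma\rho).$$

*Proof.* Induction on $M$. Each clause uses a subterm only through its substitution instance and its value. ∎

Write $\langle A\rangle\sigma\rho(N)$ for the set of fixed points of $P_{A\sigma}(⟦A⟧\sigma\rho,N)$.

**Lemma 4.** *Suppose $M:(\Pi x{:}A.B)\sigma$, and put $\Lambda=\Lambda_{A\sigma,⟦A⟧\sigma\rho}$. Then $v\in\langle\Pi x{:}A.B\rangle\sigma\rho(M)$ if and only if both of the following hold:*

* *$v=\mathsf{fun}(\Lambda(v\cdot-))$;*
* *$v\cdot(N,d)\in\langle B\rangle(\sigma,N)(\rho,d)(M\,N)$ for every normal pair $(N,d)$.*

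*Proof.* Unfold the product clause of $p$. The components of the label are $\simeq A\sigma$ and $\simeq B\sigma$, and the representative of $M$ is equal to $M$. These replacements do not affect $P$ or $\Lambda$. Now apply (∗). ∎

## 4. Soundness and inversion

Say that $(\sigma,\rho)$ *fits* $\Gamma$ if $\Omega\vdash\sigma:\Gamma$ and $\rho x\in\langle A\rangle\sigma\rho(\sigma x)$ for every $x:A$ in $\Gamma$.

A derivable judgement $\Gamma\vdash M\equiv M':A$ is *valid* if, whenever $(\sigma,\rho)$ fits $\Gamma$ and $\Omega\vdash\sigma\equiv\sigma':\Gamma$,

$$⟦M⟧\sigma'\rho=⟦M'⟧\sigma'\rho=⟦M⟧\sigma\rho\ \in\ \langle A\rangle\sigma\rho(M\sigma).$$

We use two consequences of this definition and Lemma 3. In both, $\sigma,\sigma',\rho$ are as above.

* **(V1)** Suppose $A:s$ is valid, or $A$ is a sort. Then $P_{A\sigma}(⟦A⟧\sigma\rho,N)$ is unchanged when $\sigma$ is replaced by $\sigma'$ and $N$ by an equal term.
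* **(V2)** Suppose $\Gamma\vdash\tau\equiv\tau':\Delta$ is valid componentwise. Then $(\tau\sigma,⟦\tau⟧\sigma\rho)$ fits $\Delta$, $\tau'\sigma'\equiv\tau\sigma$, and $⟦\tau'⟧\sigma'\rho=⟦\tau⟧\sigma\rho$. In particular, valid substitutions preserve valid judgements.

**Proposition 5.** *Every derivable judgement is valid.*

*Proof.* We use induction on the last signature item used, and then on the derivation. Thus the judgements expressing well-formedness of an item are valid whenever that item is used. The model stays fixed throughout. Let $\sigma,\sigma',\rho$ be as in the definition of validity.

**Structural rules.** Rule (var) holds by fitting, and (sort) holds by (S1). Symmetry and transitivity are immediate, since equal terms have the same representative. In (conv), $A\sigma\simeq B\sigma$ and the two types have the same value, so they determine the same idempotents.

**Irrelevance.** Validity of $A:s$ gives $⟦A⟧\sigma\rho=q(⟦A⟧\sigma\rho)$. By Lemma 2, each set $\langle A\rangle\sigma\rho(N)$ is $\{\bot\}$. Both proofs therefore denote $\bot$.

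**Products and abstractions.** By validity of $A\equiv A'$, the operator $\Lambda$ is the same for $A$ and $A'$, and for $\sigma$ and $\sigma'$. For a normal pair $(N,d)$, the environment $((\sigma,N),(\rho,d))$ fits $\Gamma,x{:}A$, and $(\sigma,N)\equiv(\sigma',N)$. The induction hypothesis and (∗) show that the function parts agree. In (Π), the first components agree too. So do the labels, since the products are componentwise equal.

Membership in (Π) is automatic if $s_3$ is relevant. Otherwise $s_2$ is irrelevant by (S2). Then $q$ fixes every value of the function part, and hence fixes the value of the product.

Membership in (λ) follows from Lemma 4, validity of the body, and $(\lambda x{:}A.M)\sigma\,N\equiv M(\sigma,N)$.

**Application and β.** Put $d=⟦N⟧\sigma\rho$ and $\hat N=[N\sigma]_{A\sigma}$. The pair $(\hat N,d)$ is normal, and $((\sigma,N\sigma),(\rho,d))$ fits $\Gamma,x{:}A$.

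For (app), put $v=⟦M⟧\sigma\rho$. By Lemma 4, all three values in question equal $v\cdot(\hat N,d)$, which lies in $\langle B\rangle(\sigma,\hat N)(\rho,d)(M\sigma\,\hat N)$. By (V1) for $B$ and Lemma 3, this set is $\langle B[N]\rangle\sigma\rho((M\,N)\sigma)$.

For (β), the two sides at $\sigma'$ denote $⟦M⟧(\sigma',\hat N)(\rho,d)$ and $⟦M⟧(\sigma',N\sigma')(\rho,d)$. By validity of $M:B$, both equal $⟦M⟧(\sigma,N\sigma)(\rho,d)$, which lies in the required set.

**η.** If $M$ denotes $v$, its expansion denotes $\mathsf{fun}(\Lambda(v\cdot-))$. This is $v$ by Lemma 4.

**Symbols.** By (V2), all three values are obtained by applying $G_g$ to the same arguments. It remains to prove, for $(\vec a,\vec d)$ fitting $\Delta_g$, that

$$G_g([\vec a]_{\Delta_g},\vec d)\in\langle T_g\rangle\vec a\,\vec d\,(g(\vec a)).$$

For a constructor or a non-propositional type former, this set is $D$. For a propositional type former, $q$ fixes the value. For an operator, the value is $\bot$ or lies in the image of the idempotent in step 4, which is the required one by (V1).

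**Records.** Let $(\vec a,\vec d)$ fit the parameters $\Delta$, let $M:R(\vec a)$, and let $(\vec a,\vec b)\equiv(\vec a,\vec\pi(\vec a,M)):\Delta,\Phi$. We claim:

> (†) $e\in\langle R(\vec x)\rangle\vec a\,\vec d\,(M)$ if and only if $e=\mathsf{tup}(e_1,\dots,e_n)$ and $((\vec a,\vec b),(\vec d,e_1,\dots,e_n))$ fits $\Delta,\Phi$.

Suppose the first $i-1$ fields fit and are unchanged by the record clause. That clause uses syntactic parameters and fields equal to $\vec a$ and $\vec b$. By (V1) for $B_i$, it applies to $e_i$ exactly the idempotent that defines fitting at field $i$. So $e_i$ is unchanged if and only if that field fits. Induction on $i$ proves (†).

Membership for $\mathsf{mk}$ is the backward direction of (†), with $M=\mathsf{mk}(\vec a,\vec b)$. Membership for $\pi_i$ is the forward direction, with $\vec b=\vec\pi(\vec a,M)$, together with Lemma 3.

By (V2), each signature equation need only be checked in its own context $\Theta$. Both sides of a projection equation denote $\rho y_i$. Both sides of the record η equation denote $\rho z$, by (†). In both cases membership holds by fitting.

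**Operator equations.** Let $(\sigma,\rho)$ fit $\Theta$. By validity of $\vec l:\Delta_f$, the left side denotes $G_f(\vec a,\vec d)$ at both $\sigma$ and $\sigma'$, where $\vec a=[\vec l\sigma]_{\Delta_f}$ and $\vec d=⟦\vec l\,⟧\sigma\rho$. We follow the four steps.

1. For a case operator, the major value is $(c([\vec k\sigma]_{\Delta_c}),\bot,⟦\vec k⟧\sigma\rho)$. For either kind of operator, the given equation is selected.
2. The substitution $\sigma$ satisfies the conditions, so some $\theta$ is chosen. By Lemma 1, $\theta\equiv\sigma$.
3. For a visible variable, $\xi x=\rho x$ by construction. Any other variable is a proof, so $\rho x=\bot=\xi x$, as in the case of (irr).
4. By validity of $r$, we have $⟦r⟧\theta\xi=⟦r⟧\sigma\rho=⟦r⟧\sigma'\rho$. Also $f(\vec a)\equiv r\sigma$. By (V2), (V1) and Lemma 3, the final idempotent is the one defining $\langle T_f[\vec l\,]\rangle\sigma\rho(r\sigma)$. It fixes this value, again by validity of $r$.

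Thus both sides have the same value, and it lies in the required set. ∎

**Proof of Theorem 1.** Take $\Omega$ to be the given context. By Lemma 2, $(\mathrm{id},\bot)$ fits $\Omega$. By Proposition 5, equal terms have the same label in this environment, and hence so do types related by $\simeq$. The labels of a sort, a product, and an application of a type former or constructor are respectively

$$s,\qquad[\Pi x{:}A.B],\qquad g([\vec a]_{\Delta_g}).$$

Comparing them gives (a)–(d).

For (e), define $X\approx Y$ inductively. It holds if $X\simeq Y$. It also holds if $X\simeq\Pi x{:}A.B$, $Y\simeq\Pi x{:}A.B'$ and $x{:}A\vdash B\approx B'$. This relation is stable under substitution and under $\simeq$ on either side. By (a), related products have related codomains. By (c), related sorts are identical.

Induction on $M$, using generation, now shows that any two types of $M$ are related by $\approx$. Abstraction uses the second clause, and application uses the fact about codomains. Sorts and products use functionality, and products also use the fact about sorts. Variables and symbols are immediate.

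Consequently a term has at most one sort. All links in a $\simeq$-chain therefore have the same sort and compose by transitivity. This is the second assertion of (e). It allows rule (Π) to be used in the abstraction case, so the same induction works with $\simeq$ in place of $\approx$. ∎

## 5. Lean

By *Lean's type theory* we mean the declarative judgement of [6, §2], over an environment consisting of:

* axioms and definitions;
* inductive families, possibly mutual or nested, with their recursors and computation rules;
* quotients;
* projections, with their parameters explicit, and η for structures.

As in [6], literals and let-expressions are expanded. K-like reduction follows from the recursor rules and proof irrelevance. Unit η follows from structure η and proof irrelevance.

We use Lean's restriction on large elimination [5]. If an inductive family can be a proposition and eliminates outside Prop, then it has at most one constructor. Moreover, each field of that constructor is a proof or occurs literally among the indices of its result type.

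**Theorem 2.** *In Lean's type theory, in every well-formed environment and context:*

1. *If $e:\alpha$ and $e:\beta$, then $\alpha\equiv\beta:\mathsf{Sort}\,\ell$ for some $\ell$.*
2. *If $\mathsf{Sort}\,\ell\equiv\mathsf{Sort}\,\ell'$, then $\ell$ and $\ell'$ agree under every valuation.*
3. *If $\Pi x{:}\alpha.\beta\equiv\Pi x{:}\alpha'.\beta'$, then $\alpha\equiv\alpha'$ and $x{:}\alpha\vdash\beta\equiv\beta'$.*
4. *No sort is equal to a Π-type.*

*Inductive type formers, and constructors of inductive types that are not propositions, are also injective and distinct.*

*Proof.* Take as sorts the level expressions modulo agreement under all valuations. The axioms are $(\ell,\ell+1)$, the product rules are $(\ell,\ell',\mathrm{imax}(\ell,\ell'))$, and only $0$ is irrelevant. This structure is functional and satisfies (S1) and (S2).

Treat each level instance of each constant as a separate, fully applied symbol. Definitions and axioms take no arguments. Classify the instances as follows.

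*Type formers.* An inductive family or quotient in sort $0$ is propositional. A structure with η in any other sort is a record, with its constructor and projections. The remaining families and quotients are data types. Their constructors, including the corresponding instances of $\mathsf{Quot.mk}$, are constructors in our sense.

*Proofs, axioms and definitions.* A symbol whose result is a proof is an operator without equations, since its Lean equations follow from (irr). Axioms and opaque constants also have no equations. Any other definition is a direct operator with $\Theta$ empty.

It remains to treat eliminators whose result is not a proof. A recursor equation has the form

$$\vec p,\vec C,\vec m,\vec b\ \vdash\ \mathsf{rec}(\vec p,\vec C,\vec m,\vec\imath,c(\vec u,\vec b))=r.$$

Its variables are the parameters, motives, minor premises and fields. The indices $\vec\imath$ and constructor parameters $\vec u$ are terms in these variables. There are three cases, according to the type of the major premise.

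* *A data type.* The recursor is a case operator, and all variables are visible. The same applies to $\mathsf{Quot.lift}$ and to projections from data types.
* *A record.* Replace $c(\vec u,\vec b)$ by a variable $z$, and replace $\vec b$ in $r$ by the projections of $z$. The record equations make this equation equivalent to the original. The recursor is now direct, with all variables visible.
* *A proposition.* There is at most one equation, so the recursor is direct. By the restriction on large elimination, each field is a proof or is visible among $\vec\imath$. This includes $\mathsf{Eq.rec}$ and $\mathsf{Acc.rec}$. Likewise, $\mathsf{Quot.lift}$ on a quotient of a proposition is direct, and its only invisible variable is a proof.

Order the items by the environment. Within an inductive block, put type formers first, then constructors, projections and their equations, recursors, and recursor equations. This gives a signature as in §2.

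Translate a Lean term $e$ to $e^\circ$ by replacing each constant $g$ with $\lambda\vec x{:}\Delta_g.\,g(\vec x)$. Translate back, written $M^\bullet$, by replacing $g(\vec a)$ with $g\,\vec a$ and choosing representatives of levels. Both translations preserve judgements, by induction on the environment and on derivations: each equation of either theory is derivable in the other. Both commute with Π and with sorts up to level equivalence. By η and congruence, $(e^\circ)^\bullet\equiv e$ at every type of $e$.

Theorem 1 therefore transfers to Lean. Injectivity of a structure's constructor follows from Theorem 1(b), unique typing and the projection equations. ∎

## 6. Church–Rosser and elimination of transitivity

From now on the theory is functional and all terms are well typed. By Theorem 1(e), we may omit the type in $M\equiv N$.

Proving confluence after type inversion was suggested in [7]; compare [5]. We orient η as expansion, as in [17]. We treat non-linear rules by side conditions in the full equality, as in [18]. The standardisation argument follows the inductive method of [12].

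Call the domain of a λ, and the parameters of $\mathsf{mk}$ and $\pi_i$, *annotations*. We identify terms that differ only by replacing annotations with definitionally equal ones. This identification is a congruence, is contained in $\equiv$, and respects substitution. We omit annotations and do not count them as subterms.

By Theorem 1, (S1) and (S2), we have the following facts.

* Being a proof is preserved by equality and substitution.
* An application of a proof is a proof.
* A term whose type is a sort, data type or record is not a proof.

### Reduction

A substitution $\theta:\Theta$ *matches* $f(\vec a)$, for an equation of $f$, if:

* $\vec l\theta\equiv\vec a$;
* for a case operator, $a_m$ is literally $c(\vec b)$, with $c$ the constructor of the equation;
* $\theta$ sends each visible variable literally to the term $a_j$ or $b_j$ at its position.

Matches are stable under substitution. They can also be *transferred*. Suppose $\vec a'\equiv\vec a$, with $a'_m=c(\vec b')$ for a case operator. Re-read the visible variables from $f(\vec a')$ and keep the others. The resulting substitution is equal to $\theta$, so it matches $f(\vec a')$.

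The *root steps* are

$$(\lambda x.M)\,N\triangleright M[N],\qquad\pi_i(\mathsf{mk}(\vec b))\triangleright b_i,\qquad f(\vec a)\triangleright r\theta\quad\text{if }\theta\text{ matches }f(\vec a).$$

They are contained in $\equiv$, by generation and Theorem 1(a,b). A *weak-head step* $\to_w$ is a root step under any nesting of function positions, arguments of projections, and major positions. Weak-head steps are stable under substitution.

Put $\eta(M)=\lambda x.M\,x$ if $M$ has a product type, and $\eta(M)=\mathsf{mk}(\vec\pi(M))$ if it has a record type. Theorem 1 makes this unambiguous.

We define four relations between terms of a common type. Each is the least relation $\mathcal R$ closed under the following two rules and its own additional rules.

* **(C)** $M\,\mathcal R\,N$ if they have the same outermost former and corresponding immediate subterms are related. This includes identical variables and sorts.
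* **(I)** $M\,\mathcal R\,N$ if both are proofs.

*Parallel reduction* $\Rrightarrow$ has three additional rules:

* $(\lambda x.b)\,a\Rrightarrow b'[a']$ if $b\Rrightarrow b'$ and $a\Rrightarrow a'$;
* $\pi_i(\mathsf{mk}(\vec b))\Rrightarrow b'$ if $b_i\Rrightarrow b'$;
* $f(\vec a)\Rrightarrow r\theta'$ if $\theta$ matches $f(\vec a)$ and $\theta\Rrightarrow\theta'$ componentwise.

*Parallel expansion* $\rightsquigarrow$ has one:

* $M\rightsquigarrow\eta(N)$ if $M\rightsquigarrow N$.

*Standard reduction* $\Rightarrow$ has three:

* $M\Rightarrow N$ if $M\to_wM'\Rightarrow N$;
* $M\Rightarrow\lambda x.b$ if $M\,x\Rightarrow b$, with $x$ fresh for $M$;
* $M\Rightarrow\mathsf{mk}(\vec b)$ if $\pi_i(M)\Rightarrow b_i$ for all $i$.

*Comparison* $\Leftrightarrow$ has the following:

* **(W)** $M\Leftrightarrow N$ if $M\to_wM'\Leftrightarrow N$, or if $N\to_wN'$ and $M\Leftrightarrow N'$.
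* **(E)** At a product type, $M\Leftrightarrow N$ if $M\,x\Leftrightarrow N\,x$ for a fresh $x$. At a record type, $M\Leftrightarrow N$ if $\pi_i(M)\Leftrightarrow\pi_i(N)$ for all $i$.

All four relations are reflexive, contained in $\equiv$, and stable under weakening and context conversion. The first three satisfy the *substitution property*: $M\,\mathcal R\,N$ and $\sigma\,\mathcal R\,\tau$ imply $M\sigma\,\mathcal R\,N\tau$. This follows by induction on $M\,\mathcal R\,N$, since substitution preserves matches, proofs, product types and record types.

**Theorem 3.** *In every functional theory:*

*(a) The relation ${\Rrightarrow}\cup{\rightsquigarrow}$ is confluent, and its equivalence closure is $\equiv$.*

*(b) $M\equiv N$ if and only if $M\Leftrightarrow N$.*

Comparison has no transitivity rule. It does presuppose typing, and matching refers to $\equiv$, so it is not a decision procedure. For Lean none exists [5].

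**Lemma 6.**

1. *$\Rrightarrow$ has the diamond property.*
2. *$\rightsquigarrow$ has the diamond property.*
3. *If $M\rightsquigarrow N$ and $M\Rrightarrow M'$, then $N\Rrightarrow^*N'$ and $M'\rightsquigarrow N'$ for some $N'$.*

*Proof.* Each part is by induction on the size of $M$. If $M$ is a proof, (I) closes the diagram, so suppose it is not. Then the λ, $\mathsf{mk}$ or constructor consumed by a root step of $M$ is not a proof either, and (I) cannot remove it.

(1) If both reductions use (C), apply the induction hypothesis to the subterms.

Otherwise $M$ is a redex, and a reduct by (C) is still a redex of the same kind. For operators this uses transfer. For β and projections, join the reducts of the subterms by induction, contract any remaining root redex, and use the substitution property.

For an operator, both sides use the same equation. Each side is $r\theta_i$, or is matched by $\theta_i$, for $i=1,2$. At a visible variable, $\theta_1$ and $\theta_2$ give parallel reducts of the same proper subterm of $M$, and these join by induction. At other variables they give proofs of equal types, by Lemma 1, and these join by (I). Hence $\theta_1,\theta_2\Rrightarrow\theta_3$ for some $\theta_3$, and both sides reduce in one step to $r\theta_3$.

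(2) The two expansions are $\eta^j(N_1)$ and $\eta^k(N_2)$, where $M\rightsquigarrow N_i$ by (C). By induction on the subterms, $N_1$ and $N_2$ expand to a common $Z$. By (C), $U\rightsquigarrow V$ implies $\eta(U)\rightsquigarrow\eta(V)$. So both terms expand to $\eta^{j+k}(Z)$.

(3) Write $N=\eta^k(N_0)$, where $M\rightsquigarrow N_0$ by (C). It suffices to treat $N_0$ and then apply $\eta^k$ to the result. If $M\Rrightarrow M'$ uses (C), apply the induction hypothesis. Three cases remain.

* Suppose $M=(\lambda x.b)\,a$ and $M'=b'[a']$. Then $N_0=\eta^j(\lambda x.b_1)\,a_1$, with $b\rightsquigarrow b_1$ and $a\rightsquigarrow a_1$. It reduces to $b_1[a_1]$ in $j+1$ β-steps. Induction gives $b_1\Rrightarrow^*b_2$ and $b'\rightsquigarrow b_2$, and similarly $a_2$. Take $N'=b_2[a_2]$.
* Suppose $M=\pi_i(\mathsf{mk}(\vec b))$. Then $N_0=\pi_i(\eta^j(\mathsf{mk}(\vec u)))$ with $\vec b\rightsquigarrow\vec u$. It reduces to $u_i$. Apply the induction hypothesis to $b_i$.
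* Suppose $\theta$ matches $M$ and $M'=r\theta'$. A constructor term has no root expansion, by Theorem 1(c). Transfer therefore gives a match $\theta_1$ for $N_0$, with $\theta\rightsquigarrow\theta_1$. Induction at visible variables, and (I) at the others, gives $\theta_2$ with $\theta_1\Rrightarrow^*\theta_2$ and $\theta'\rightsquigarrow\theta_2$. Take $N'=r\theta_2$. ∎

**Lemma 7.**

1. *If $M\Rightarrow\lambda x.b$, then $M\,x\Rightarrow b$. If $M\Rightarrow\mathsf{mk}(\vec b)$, then $\pi_i(M)\Rightarrow b_i$.*
2. *Suppose $M\Rightarrow N$, where $N$ is not a proof, a λ or an $\mathsf{mk}$. Then $M\to_w^*M_0$ for some $M_0$ with $M_0\Rightarrow N$ by (C).*
3. *If $M\Rightarrow N$, and $N\Rrightarrow N'$ or $N\rightsquigarrow N'$, then $M\Rightarrow N'$.*

*Proof.* A derivation of $M\Rightarrow N$ consists of weak-head steps followed by one other rule. This proves (2).

For (1), lift those steps under the application or projection. If the other rule is (C), perform one more root step. If it is the rule introducing λ or $\mathsf{mk}$, use its premise. If it is (I), the term is a λ, and $M\,x$ and $b$ are proofs.

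For (3), use induction on the derivation of the step from $N$ to $N'$, for all $M$. If $N$ is a proof, use (I). Otherwise consider the last rule.

* *Rule (C).* If $N$ is a λ or an $\mathsf{mk}$, use (1), the induction hypothesis, and the rule introducing that former. Otherwise use (2), the induction hypothesis and (C).
* *β.* Here $N=(\lambda x.b)\,a$. By (2) and (1), $M\to_w^*M_1M_2$ with $M_1x\Rightarrow b$ and $M_2\Rightarrow a$. Induction gives $M_1x\Rightarrow b'$ and $M_2\Rightarrow a'$. The substitution property gives $M_1M_2\Rightarrow b'[a']$.
* *Projection.* By (2) and (1), $M\to_w^*\pi_i(M_1)\Rightarrow b_i$. Apply the induction hypothesis.
* *Operator.* Let $\theta$ match $N$, with $\theta\Rrightarrow\theta'$. Apply (2), and apply it again to the major argument if there is one. By transfer, $M$ weak-head reduces to a term matched by some $\theta_0$ with $\theta_0\Rightarrow\theta$. Induction gives $\theta_0\Rightarrow\theta'$. Hence $M\to_w^*r\theta_0\Rightarrow r\theta'$.
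* *Expansion.* Here $N'=\eta(N'')$, and $M\Rightarrow N''$ by induction. Rule (C) gives $M\,x\Rightarrow N''x$, or $\pi_i(M)\Rightarrow\pi_i(N'')$ for all $i$. Hence $M\Rightarrow\eta(N'')$. ∎

**Proof of Theorem 3.** (a) Iterating Lemma 6(3), first along reductions and then along expansions, shows that $\Rrightarrow^*$ and $\rightsquigarrow^*$ commute. Two commuting confluent relations have a confluent union (the Hindley–Rosen lemma).

The equivalence closure of the union is contained in $\equiv$. It is a congruence by (C). It contains every instance of (β), (η), (irr) and (equation). It therefore equals $\equiv$.

(b) Suppose $M\equiv N$. By (a) they have a common reduct $Z$. By Lemma 7(3), $M\Rightarrow Z$ and $N\Rightarrow Z$. We show by induction on $Z$ that these two facts imply $M\Leftrightarrow N$.

If $Z$ is a proof, use (I). If it is a λ or an $\mathsf{mk}$, use Lemma 7(1), induction and (E). Otherwise use Lemma 7(2), induction, (C) and (W).

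The converse holds because $\Leftrightarrow$ is contained in $\equiv$. ∎

## 7. Weak-head forms and neutral terms

A *spine* is a finite sequence of applications and projections. A term is *neutral* if it admits no weak-head step and consists of a variable or operator application followed by a spine. This includes stuck uses of K.

Write $n\sim n'$ if two neutral terms have the same head variable or operator, the same sequence of eliminations, and definitionally equal corresponding arguments.

Call a type *plain* if it is not a proposition and is not equal to a product or record type. It need not have a weak-head normal form. Some such restriction is necessary for neutral inversion, since all terms of type $A\to\mathsf{Unit}$ are equal.

**Corollary 4.** *In every functional theory:*

*(a) Suppose $M\equiv N$, where $N$ is headed by a sort, Π, a type former or a constructor. Then $M$ weak-head reduces to a term with the same head.*

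*(b) If $n\equiv n'$ are neutral terms of a plain type, then $n\sim n'$.*

*(c) Suppose there are no irrelevant sorts, every record has a field, and every type is inhabited. Then (b) holds at all types.*

*Proof.* (a) The term $N$ has no weak-head step, and neither (I) nor (E) applies to it. A derivation of $M\Leftrightarrow N$ therefore consists of steps on $M$ followed by (C).

(b) Let $\Gamma$ be the context. We prove a more general statement by induction on a derivation of $M\Leftrightarrow M'$ in an extension $\Delta$ of $\Gamma$. Assume that:

* each of $M,M'$ is a variable of $\Gamma$ or an operator application, followed by a spine;
* $\Gamma\vdash\sigma:\Delta$ is the identity on $\Gamma$, and $M\sigma$ and $M'\sigma$ are neutral;
* some spine $e$ takes $M\sigma$ to a term of plain type.

We claim that $M\sigma\sim M'\sigma$.

Rule (W) is impossible, because its step would survive substitution. Rule (I) is impossible, because a spine takes a proof to a proof.

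In (E) at a product type, $e$ must begin with an argument $a$. Apply the induction hypothesis with $(\sigma,a)$ and the rest of $e$. This gives $M\sigma\,a\sim M'\sigma\,a$, and hence the claim. At a record type, $e$ begins with a projection, and we use the corresponding premise in the same way.

In (C), if the spines of $M$ and $M'$ are empty, the claim is immediate. Otherwise both end with the same kind of elimination, with equal arguments. Remove it, prepend its $\sigma$-instance to $e$, and apply the induction hypothesis.

Taking $\sigma=\mathrm{id}$ and $e$ empty proves (b).

(c) Repeat this induction without $e$. Rule (I) never applies. In (E), choose any inhabitant of the domain, or the first field. ∎

Every type is inhabited in type-in-type, by Girard's paradox [11]. Thus (c) applies to the core theory of [7]. In that theory, $x\,M\equiv y\,N$ implies $x=y$ and $M\equiv N$, which is the neutral inversion principle left open there.

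## References

1. A. Abel, T. Coquand. Failure of normalization in impredicative type theory with proof-irrelevant propositional equality. *LMCS* 16(2), 2020.
2. A. Abel, J. Öhman, A. Vezzosi. Decidability of conversion for type theory in type theory. POPL 2018.
3. R. Adams. Pure type systems with judgemental equality. *JFP* 16(2), 2006.
4. F. Blanqui, R. Vaishnav. Encoding Lean's type theory in Dedukti. arXiv:2609.24604.
5. M. Carneiro. *The Type Theory of Lean*. Master's thesis, Carnegie Mellon University, 2019.
6. M. Carneiro. Lean4Lean: Towards a verified typechecker for Lean, in Lean. arXiv:2403.14064.
7. M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand, P.-A. Melliès, S. Weirich. Definitional inversion, without normalisation. arXiv:2607.13662.
8. T. Coquand. Canonicity and normalization for dependent type theory. *TCS* 777, 2019.
9. T. Coquand, S. Huber. An adequacy theorem for dependent type theory. *Theory of Computing Systems* 63, 2019.
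10. T. Coquand, R. Sterbac. From Tarski to Russell: Bridging explicit and implicit presentations of type theory. arXiv:2611.37388.
11. A. Hurkens. A simplification of Girard's paradox. TLCA 1995.
12. R. Kashima. A proof of the standardization theorem in λ-calculus. Research report, Tokyo Institute of Technology, 2000.
13. J. W. Klop. *Combinatory Reduction Systems*. PhD thesis, Utrecht, 1980.
14. D. Scott. Data types as lattices. *SIAM J. Comput.* 5(3), 1976.
15. V. Siles, H. Herbelin. Pure type system conversion is always typable. *JFP* 22(2), 2012.
16. M. Smyth, G. Plotkin. The category-theoretic solution of recursive domain equations. *SIAM J. Comput.* 11(4), 1982.
17. K. Støvring. Extending the extensional lambda calculus with surjective pairing is conservative. *LMCS* 2(2), 2006.
18. R. de Vrijer. Conditional linearization. *Indagationes Mathematicae* 10(1), 1999.
19. B. Werner. On the strength of proof-irrelevant type theories. *LMCS* 4(3), 2008.
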